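\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\H{\mathscr H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\J{\mathcal J}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent\ignorespaces}

\newtheorem*{mainthm}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Cubes, prisms and non-connected minimal clusters]{Cubes, hexagonal prisms and non-connected minimal clusters of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carazzato and Pratelli recently showed that a compact Finsler manifold can have non-connected minimal clusters of arbitrarily small volume. We give a short proof of their theorem. It compares two Wulff shapes which both tile space, a cube and a hexagonal prism, and uses the fact that only the cube tiles its own double.
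\end{abstract}

\maketitle

\section{Introduction}

The chambers of a cluster save perimeter by sharing walls, so one expects a minimal cluster to be connected unless the ambient space gives it a reason to split. For very small clusters in a compact manifold $M$, such a reason can only come from a change of the infinitesimal geometry from point to point. Indeed, Nardulli and Pratelli~\cite{NP} proved that small minimal clusters are connected when $M$ is Riemannian. Felicetti, Ponciano and Pratelli~\cite{FPP} extended this to the ``fixed-norm'' Finsler manifolds, which have the same infinitesimal norm $\phi$ at every point; see the account in~\cite{CP}.

These works also describe the isoperimetric profile for small volumes. Given $k\in\N$, let $\J_M(u)$ be the infimum of the perimeters of the $k$-clusters in $M$ with volume $u\in[0,\infty)^k$. Let $\J_\phi(u)$ be the corresponding infimum in $\R^N$, for the perimeter given by a norm $\phi$. In the fixed-norm case one has
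\begin{equation}\label{limit}
\lim_{u\to0}\frac{\J_M(u)}{\J_\phi(u)}=1\,.
\end{equation}
Carazzato and Pratelli~\cite{CP} discovered that both conclusions can fail on a general Finsler manifold. The purpose of this note is to give a simpler proof of their result.

\begin{mainthm}[Carazzato--Pratelli]
Let $N\geq2$. One can find a smooth, compact, reversible Finsler manifold $M$ of dimension $N$, a number $k\in\N$, and volumes $\eps(j)\in(0,\infty)^k$ tending to $0$, such that no minimal $k$-cluster in $M$ with volume $\eps(j)$ is connected. In addition, \eqref{limit} fails for every norm $\phi$ on $\R^N$.
\end{mainthm}

The example in~\cite{CP} is Euclidean in one region and has an almost cubic Wulff shape in another. Most of the work there goes into lower bounds for Euclidean clusters which are uniform in the number of chambers. They are obtained from the Fusco--Julin inequality~\cite{FJ} through a series of case distinctions. The proof also uses the diameter estimate of~\cite{NP} and the connectedness of minimal clusters in normed spaces.

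Our example needs none of these tools. We take two Wulff shapes which \emph{both} tile $\R^N$, a cube and a hexagonal prism, and we make the cubic perimeter slightly more expensive. A large group of tiny chambers packs almost perfectly in either geometry, so it prefers the cheaper one, that of the prism. A group of $2^N$ equal chambers prefers the cube instead, since $2^N$ cubes form a larger cube, while $2^N$ prisms do not form a larger prism. A cluster consisting of both groups must then split. The only delicate lower bound involves just $2^N$ chambers, and it follows by compactness and a count of vertices. We pass to the manifold by penalizing the volume constraint. As a result, our volumes $\eps(j)$ are only close to a fixed direction, whereas those constructed in~\cite{CP} are multiples of one vector.

Several ideas are borrowed. From~\cite{CP} come the plan of sending two groups of chambers to two different norms, the use of the bound~\eqref{half} and of its near sharpness for packed tiles, and the observation that splitting conflicts with~\eqref{limit}. Wulff shapes which tile also appear in the study of periodic partitions, see~\cite[Section~5]{CN} and~\cite[Remark~5.6]{NN}. The vertex count is familiar from the Levi--Hadwiger covering problem. The penalization is in the spirit of Ekeland's principle and of~\cite{CL}, the density estimate in Section~\ref{secproof} is the classical one, and the average over translations in Lemma~\ref{overlap} is due to Lieb~\cite{L}. Apart from basic facts on sets of finite perimeter, the one result we rely on is the Wulff inequality with its stability.

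The notation is fixed in Subsections~\ref{secFinsler} and~\ref{secCluster}. Section~\ref{secflat} contains two estimates in $\R^N$, and Section~\ref{secproof} deduces Theorem~A from them.

\subsection{Norms and Finsler structures}\label{secFinsler}

Norms are even, as usual, and need not be smooth or strictly convex. We call a norm \emph{regular} if it is smooth away from the origin and its Hessian at each $\nu\neq0$ is positive definite on $\nu^\perp$. Convex combinations of regular norms are regular. A crystalline norm $\max_i|z_i\cdot\nu|$ is the limit from above, uniformly on the unit sphere as $p\to\infty$, of the regular norms
\[
\Big(\sum\nolimits_i(z_i\cdot\nu)^{2p}\Big)^{\frac1{2p}}+\frac{|\nu|}p\,,\qquad p\in\N\,.
\]

Our manifold will be the torus $M=\R^N/\Z^N$ with the Lebesgue measure. Let $h(x,\cdot)$, $x\in M$, be a smooth family of regular norms, and let $j_F(x,\cdot)$ be the dual norms. The Hessian of $h^2$ in $\nu$ is positive definite for $\nu\neq0$, and $j_F^2/2$ is the Legendre transform of $h^2/2$. By the inverse function theorem, $j_F$ is then smooth outside the null section and $j_F^2$ is strictly convex on each tangent space. That is, $j_F$ is a smooth reversible Finsler structure. The associated perimeter is
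\begin{equation}\label{perimeter}
P(E)=\int_{\partial^*E}h(x,\nu_E(x))\,d\H^{N-1}(x)\,,
\end{equation}
see for instance~\cite[Subsection~1.1]{CP}. In $\R^N$, the same formula with a fixed norm $\phi$ in place of $h(x,\cdot)$ defines $P_\phi$. Balls and diameters will always be Euclidean, and we set $\theta=(N-1)/N$.

\subsection{Clusters}\label{secCluster}

A \emph{$k$-cluster} is a family $\E=(E_1,\dots,E_k)$ of disjoint, possibly empty, sets of finite volume and perimeter. We write
\[
E_0=\bigcup_{i=1}^kE_i\,,\qquad \vol\E=(|E_1|,\dots,|E_k|)\,,\qquad P(\E)=\frac12\sum_{i=0}^kP(E_i)\,,
\]
and $|u|_1=\sum_i|u_i|$ for $u\in\R^k$. The \emph{total volume} of $\E$ is $|E_0|$, and its \emph{support} is the support of the measure $\chi_{E_0}\,dx$. A cluster is \emph{minimal} if it has least perimeter among those with the same volume, and \emph{connected} if $E_0$ is. To disprove connectedness in a way that does not depend on null sets, we will divide $E_0$ into two parts of positive measure with disjoint supports.

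We recall some standard facts, see~\cite[Chapters~16 and~29]{M}; inclusions are meant up to $\H^{N-1}$-null sets. Where two reduced boundaries meet, their normals agree up to the sign $\H^{N-1}$-almost everywhere. Since $h$ is even in $\nu$,
\begin{equation}\label{walls}
P(\E)=\int_{\partial^*\E}h(x,\nu)\,d\H^{N-1}\,,\qquad\text{where}\quad \partial^*\E=\bigcup_{i=1}^k\partial^*E_i\supseteq\partial^*E_0\,.
\end{equation}
In particular, deleting chambers does not increase the perimeter, and the perimeters of clusters with disjoint supports add up. We denote by $P(E;X)$ and $P(\E;X)$ the integrals in~\eqref{perimeter} and~\eqref{walls} restricted to a Borel set $X$. Finally, let $E^+$ be the set of points where $E$ does not have density zero, so that $|E^+\Delta E|=0$. Then
\begin{equation}\label{cut}
\begin{aligned}
\partial^*(E\cup G)&\subseteq\partial^*E\cup\partial^*G\,,\\
\partial^*(E\cap G)&\subseteq(\partial^*E\cap G^+)\cup(\partial^*G\cap E^+)\,,\\
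\partial^*(E\setminus G)&\subseteq(\partial^*E\setminus G^+)\cup(\partial^*G\cap E^+)\,.
\end{aligned}
\end{equation}

\section{Two estimates for clusters in \texorpdfstring{$\R^N$}{RN}}\label{secflat}

No manifold appears in this section. Its main result gives two norms, and a volume which is cheaper to divide between them than to place entirely in either one.

\begin{prop}\label{twonorms}
There exist regular norms $h_0,h_1$, an integer $k$, a vector $v\in(0,\infty)^k$, a number $0<\sigma<\min_iv_i$, and bounded $k$-clusters $\E^0,\E^1$ in $\R^N$ with $\vol\E^0+\vol\E^1=v$, having the following property. If $S=P_{h_0}(\E^0)+P_{h_1}(\E^1)$, then every $k$-cluster $\G$ with $|\vol\G-v|_1\leq\sigma$ satisfies
\begin{equation}\label{gap}
\min\big\{P_{h_0}(\G),\,P_{h_1}(\G)\big\}\geq S+\sigma\,.
\end{equation}
\end{prop}

The second estimate is needed only for the last assertion of Theorem~A. It says that, for a single norm, letting two clusters overlap in a small volume $m$ saves a perimeter much larger than $m$.

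\begin{lemma}\label{overlap}
Let $\phi$ be a norm, and let $\kappa>0$ be such that $P_\phi(E)\geq\kappa|E|^\theta$ for every set $E$ of finite volume. Let $\E,\F$ be $k$-clusters of positive total volume, with $P_\phi(\E)\leq\rho|E_0|$ and $P_\phi(\F)\leq\rho|F_0|$. Then, for every $0<m<(\kappa/(2\rho))^N$, there is a $k$-cluster $\G$ such that
\[
|\vol\G-\vol\E-\vol\F|_1=m\,,\qquad P_\phi(\G)\leq P_\phi(\E)+P_\phi(\F)-\frac\kappa2\,m^\theta\,.
\]
\end{lemma}

\subsection{The Wulff inequality}

Let $K=-K$ be a convex body of unit volume. We set $h_K(\nu)=\frac1N\max_{x\in K}x\cdot\nu$ and $P_K=P_{h_K}$, so that $P_K(z+rK)=r^{N-1}$ for $z\in\R^N$ and $r>0$. With this normalization, the stable form of the Wulff inequality is the following.

\begin{theorem}[\cite{FMP}, Theorem~1.1]\label{wulff}
There is $c_N>0$ such that, for every set $E\subseteq\R^N$ of finite perimeter with $0<|E|<\infty$,
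\[
P_K(E)\geq|E|^\theta\bigg(1+c_N\inf_{z\in\R^N}\frac{\big|E\Delta(z+|E|^{1/N}K)\big|^2}{|E|^2}\bigg)\,.
\]
\end{theorem}

Applying $P_K(E)\geq|E|^\theta$ to the chambers of a cluster and to their union gives
\begin{equation}\label{half}
P_K(\E)\geq T(\vol\E)\,,\qquad\text{where}\quad T(u)=\frac12\Big(|u|_1^\theta+\sum\nolimits_iu_i^\theta\Big)\,.
\end{equation}

\subsection{The cube and the prism}

Let $Q$ be a cube, and let $H$ be the product of a regular hexagon and an $(N-2)$-dimensional cube (for $N=2$, just the hexagon). We take both of unit volume and centered at the origin. For $2^N$ chambers of unit volume, the lower bound in~\eqref{half} is
\[
A=\frac12\big(2^{N-1}+2^N\big)\,.
\]
When $K=Q$, it is attained by the $2^N$ translates of $Q$ which tile $2Q$. When $K=H$, it cannot even be approached.

\begin{lemma}\label{prism}
There is $\eta>0$ such that $P_H(\E)\geq(1+\eta)^2A$ for every $2^N$-cluster $\E$ with $|\vol\E-(1,\dots,1)|_1\leq\eta$.
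\end{lemma}
\begin{proof}
Otherwise, there are $2^N$-clusters $\E^j$ with $\vol\E^j\to(1,\dots,1)$ and $\limsup_jP_H(\E^j)\leq A$. The differences $P_H(E^j_i)-|E^j_i|^\theta$, for $0\leq i\leq2^N$, are nonnegative and their sum tends to $0$. By Theorem~\ref{wulff}, after translating each cluster, there are points $z_i^j$ such that
\[
|E_0^j\Delta2H|\to0\,,\qquad|E_i^j\Delta(z_i^j+H)|\to0\quad\text{for }1\leq i\leq2^N\,.
\]
Since $E_i^j\subseteq E_0^j$, the points $z_i^j$ are bounded, and we may assume $z_i^j\to z_i$. It follows that
\[
2H=\bigcup_{i=1}^{2^N}(z_i+H)
\]
up to a null set, and then exactly, since each side is the closure of its interior.

Comparing support functions in $z_i+H\subseteq2H$, we get $z_i\in H$. Now let $p$ be a vertex of $H$. We can write $2p=z_i+q$ for some $i$ and some $q\in H$, and since $p$ is an extreme point this forces $z_i=p$. So every vertex of $H$ is one of the $2^N$ points $z_i$. This is impossible, because $H$ has $6\cdot2^{N-2}>2^N$ vertices.
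\end{proof}

\subsection{The proof of Proposition~\ref{twonorms}}

\begin{proof}[Proof of Proposition~\ref{twonorms}]
Let $\eta$ be given by Lemma~\ref{prism}, and let $\E^0$ consist of the $2^N$ unit cubes which tile $2Q$, so that $P_Q(\E^0)=A$.

The translates of $H$ by a suitable lattice tile $\R^N$. Fix a basis of this lattice, and take the block of the $n^N$ tiles whose coordinates lie in $\{1,\dots,n\}^N$. Let $\E^1$ be this block, rescaled so that the volume $t$ of each tile satisfies $n^Nt^\theta=2\eta A$. At most $Cn^{N-1}$ tiles touch the boundary of the block, with $C$ independent of $n$. Hence
\[
P_H(\E^1)\leq\frac12\big(n^N+Cn^{N-1}\big)t^\theta=\eta A\Big(1+\frac Cn\Big)\,.
\]
We fix $n>C/\eta$, and obtain
\begin{equation}\label{split}
(1+\eta)P_Q(\E^0)+P_H(\E^1)<(1+\eta)A+\eta(1+\eta)A=(1+\eta)^2A\,.
\end{equation}
Let $k=2^N+n^N$ and $v=(1,\dots,1,t,\dots,t)$, with $2^N$ entries equal to $1$. Adding empty chambers, we regard $\E^0$ and $\E^1$ as $k$-clusters whose volumes add up to $v$.

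Let now $\G$ be a $k$-cluster with volume close to $v$. Deleting its last $n^N$ chambers and using Lemma~\ref{prism}, we find $P_H(\G)\geq(1+\eta)^2A$. Moreover, $T$ is continuous and
\[
T(v)>\frac12\big(2^{N-1}+2^N+n^Nt^\theta\big)=(1+\eta)A\,,
\]
so~\eqref{half} gives $(1+\eta)P_Q(\G)\geq(1+\eta)^2A$ as well.

Finally, choose regular norms $h_0\geq(1+\eta)h_Q$ and $h_1\geq h_H$. The two lower bounds for $\G$ remain true for $P_{h_0}$ and $P_{h_1}$. If the approximation is close enough, then $S<(1+\eta)^2A$ by~\eqref{split}. Thus~\eqref{gap} holds for every sufficiently small $\sigma$.
\end{proof}

\subsection{The proof of Lemma~\ref{overlap}}

\begin{proof}[Proof of Lemma~\ref{overlap}]
Write $U=E_0$, $V=F_0$ and $V_y=y+V$, and set
\[
g(y)=|U\cap V_y|\,,\qquad\alpha(y)=P_\phi(U;V_y^+)\,,\qquad\beta(y)=P_\phi(V_y;U^+)\,.
\]
By~\eqref{cut}, for every $y\in\R^N$ we have
\begin{equation}\label{alphabeta}
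\kappa g(y)^\theta\leq P_\phi(U\cap V_y)\leq\alpha(y)+\beta(y)\,.
\end{equation}
Fubini's theorem gives $\int g=|U||V|$ and $\int(\alpha+\beta)=P_\phi(U)|V|+P_\phi(V)|U|\leq2\rho|U||V|$. Therefore
\[
\kappa\,(\sup g)^{-1/N}\int g\leq\kappa\int g^\theta\leq2\rho\int g\,,
\]
which yields $\sup g\geq(\kappa/(2\rho))^N>m$. As a convolution of two $L^2$ functions, $g$ is continuous and vanishes at infinity. So $g(y)=m$ for some $y$.

Translating $\F$, we may assume $y=0$. By~\eqref{alphabeta}, exchanging $\E$ and $\F$ if necessary, we may also assume $\beta(0)\geq\kappa m^\theta/2$. Define $G_i=E_i\cup(F_i\setminus U)$. The volumes lost in this operation add up to $|U\cap V|=m$. Moreover $\partial^*\G\subseteq\partial^*\E\cup(\partial^*\F\setminus U^+)$ by~\eqref{cut}, and then~\eqref{walls} gives
\[
P_\phi(\G)\leq P_\phi(\E)+P_\phi(\F)-P_\phi(\F;U^+)\leq P_\phi(\E)+P_\phi(\F)-\beta(0)\,.\qedhere
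\]
\end{proof}

\section{Proof of Theorem~A}\label{secproof}

We keep the notation of Proposition~\ref{twonorms}, and give $M=\R^N/\Z^N$ the smooth reversible Finsler structure dual to
\[
h(x,\nu)=\cos^2(\pi x_1)\,h_0(\nu)+\sin^2(\pi x_1)\,h_1(\nu)\,.
\]
It is convenient to enlarge the torus rather than shrink the volumes. For $L\in\N$, let $M_L=\R^N/L\Z^N$, with the perimeter $P_L$ given by $h(x/L,\nu)$. Its profile is
\begin{equation}\label{scaling}
\J_L(u)=L^{N-1}\J_M(L^{-N}u)\,.
\end{equation}
Below, $o(1)$ refers to $L\to\infty$, and the positive constants $c,C$ depend neither on $L$ nor on the clusters considered. A cluster $\G\subseteq M_L$ lying within distance $C$ of a point $x$ can be identified, for large $L$, with a cluster in $\R^N$. Since $h$ is Lipschitz in the first variable and comparable to $|\nu|$, we then have
\begin{equation}\label{freeze}
P_L(\G)=(1+o(1))\big(\tau P_{h_0}(\G)+(1-\tau)P_{h_1}(\G)\big)\,,\qquad\tau=\cos^2(\pi x_1/L)\,.
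\end{equation}

\begin{prop}\label{torus}
There are constants $\Lambda,\gamma>0$ and, for every large $L$, a volume $u_L$ with $|u_L-v|_1\leq\sigma/2$ and $\J_L(u_L)\leq S+o(1)$, such that
\begin{equation}\label{penal}
\J_L(u_L)\leq P_L(\G)+\Lambda\,|\vol\G-u_L|_1\qquad\text{for every $k$-cluster }\G\subseteq M_L\,.
\end{equation}
Moreover, minimal clusters with volume $u_L$ exist, and each of them is the union of two clusters with disjoint supports and total volumes at least $\gamma$.
\end{prop}
\begin{proof}
We first select the volume, and then study an arbitrary minimal cluster.

\step{I}{The choice of $u_L$.}
Placing $\E^0$ near the origin and $\E^1$ near $(L/2,0,\dots,0)$, we get $\J_L(v)\leq S+o(1)$ from~\eqref{freeze}. Let $\Lambda=2(S+1)/\sigma$. By compactness and lower semicontinuity, the functional
\[
\G\longmapsto P_L(\G)+\Lambda\,|\vol\G-v|_1
\]
has a minimizer among all the $k$-clusters in $M_L$. Call $u_L$ its volume. This minimizer is a minimal cluster, and
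\[
\J_L(u_L)+\Lambda|u_L-v|_1\leq\J_L(v)\leq S+o(1)\,.
\]
In particular $|u_L-v|_1\leq\sigma/2$ for large $L$. Inequality~\eqref{penal} follows from minimality and the triangle inequality.

\step{II}{A density estimate.}
Let $\E$ be any minimal cluster with volume $u_L$, and let $Z$ be its support. Given $x\in Z$ and $0<r\leq1$, let $B_r$ be the open ball of radius $r$ centered at $x$, and let $m(r)=|E_0\cap B_r|>0$. For almost every $r$ we have $m'(r)=\H^{N-1}(E_0^+\cap\partial B_r)$. Let $\E\setminus B_r$ be the cluster with chambers $E_i\setminus B_r$. By~\eqref{walls} and~\eqref{cut},
\begin{align*}
P_L(\E\setminus B_r)&\leq P_L(\E;M_L\setminus\overline{B_r})+Cm'(r)\,,\\
P_L(E_0\cap B_r)&\leq P_L(\E;\overline{B_r})+Cm'(r)\,.
\end{align*}
On the other hand, $P_L(\E)\leq P_L(\E\setminus B_r)+\Lambda m(r)$ by~\eqref{penal}. Adding these three inequalities and using the Euclidean isoperimetric inequality, we obtain
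\[
c\,m(r)^\theta\leq P_L(E_0\cap B_r)\leq Cm'(r)+\Lambda m(r)\,.
\]
Since $m(r)\leq Cr\,m(r)^\theta$, the last term can be absorbed on the left for $r\leq r_0$, where $r_0>0$ is independent of $L$, $\E$ and $x$. Hence $(m^{1/N})'\geq c$ almost everywhere in $(0,r_0)$, and so $m(r_0)\geq c$.

\step{III}{The splitting.}
Take a maximal family of disjoint open balls of radius $r_0$ centered in $Z$. By Step~II it has at most $C$ members, and by maximality the concentric open balls of radius $2r_0$ cover $Z$. Let $D$ be a connected component of the union of these larger balls. Then $D$ has diameter at most $C$, and $|E_0\cap D|\geq c$. The sets $Z\cap D$ and $Z\setminus D$ are compact, so the clusters $\E'=(E_i\cap D)_i$ and $\E''=(E_i\setminus D)_i$ have disjoint supports.

It remains to bound $|E_0\setminus D|$ from below. If it were at most $\sigma/2$, we would have $|\vol\E'-v|_1\leq\sigma$. Then~\eqref{freeze} and~\eqref{gap} would give
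\[
S+o(1)\geq P_L(\E)\geq P_L(\E')\geq(1+o(1))(S+\sigma)\,,
\]
which is false for large $L$. We can thus take $\gamma=\min\{c,\sigma/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For large $j$, set $\eps(j)=j^{-N}u_j$. These vectors tend to $0$, and their entries are positive because $\sigma<\min_iv_i$. A minimal cluster in $M$ with volume $\eps(j)$ becomes, after dilation by $j$, a minimal cluster in $M_j$ with volume $u_j$. By Proposition~\ref{torus}, it is not connected.

Suppose now that~\eqref{limit} holds for some norm $\phi$. The profile $\J_\phi$ is homogeneous of degree $\theta$ and bounded on bounded sets. So, by~\eqref{scaling},
\begin{equation}\label{uniform}
\J_L(u)=\J_\phi(u)+o(1)\qquad\text{uniformly for bounded }u\,.
\end{equation}
Split a minimal cluster with volume $u_L$ as in Proposition~\ref{torus}, and call $a_L,b_L$ the volumes of the two parts.\footnote{Some entries of $a_L$ and $b_L$ may vanish. If~\eqref{limit} is assumed only for volumes with positive entries, first add a tiny disjoint ball to each empty chamber of the two parts. This changes volumes and perimeters by $o(1)$, which does not affect the argument, and $w_L$ below has positive entries when $m$ is small.} Then $a_L+b_L=u_L$ and $\J_L(a_L)+\J_L(b_L)\leq\J_L(u_L)$. By~\eqref{uniform}, there are clusters $\E_L,\F_L$ in $\R^N$ with volumes $a_L,b_L$ such that
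\[
P_\phi(\E_L)+P_\phi(\F_L)\leq\J_L(u_L)+o(1)\leq S+1\,.
\]
Lemma~\ref{overlap} applies to them with $\rho=(S+1)/\gamma$. Fix $0<m<(\kappa/(2\rho))^N$. We obtain volumes $w_L$ with $|w_L-u_L|_1=m$ and
\[
\J_\phi(w_L)\leq\J_L(u_L)-\frac\kappa2\,m^\theta+o(1)\,.
\]
But~\eqref{penal} and~\eqref{uniform} give
\[
\J_L(u_L)\leq\J_L(w_L)+\Lambda m=\J_\phi(w_L)+\Lambda m+o(1)\,.
\]
Adding the last two inequalities and letting $L\to\infty$, we get $\kappa m^\theta/2\leq\Lambda m$. Since $\theta<1$, this is false for small $m$, and the proof is complete.
\end{proof}

\end{document}
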